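\documentclass[11pt]{article}
\usepackage{amsmath,amssymb,amsthm,mathtools,booktabs,enumitem}
\usepackage[margin=1in]{geometry}
\usepackage[round]{natbib}
\usepackage{hyperref}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\theoremstyle{remark}
\newtheorem{remark}[theorem]{Remark}
\theoremstyle{definition}
\newtheorem{assumption}{Assumption}

\DeclareMathOperator{\tr}{tr}
\DeclareMathOperator{\Var}{Var}
\newcommand{\E}{\mathbb{E}}
\newcommand{\Prob}{\mathbb{P}}
\newcommand{\R}{\mathbb{R}}
\newcommand{\cH}{\mathcal{H}}
\newcommand{\cF}{\mathcal{F}}
\newcommand{\cN}{\mathcal{N}}
\newcommand{\cT}{\mathcal{T}}
\newcommand{\ip}[2]{\langle #1,#2\rangle}
\newcommand{\op}{\mathrm{op}}
\newcommand{\HS}{\mathrm{HS}}
\newcommand{\hS}{\hat\Sigma_R}

\begin{document}
\title{The Cost of Covariance Estimation\\ in Spectral Regularized Kernel Tests}
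\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
\citet{HS} showed that the spectral regularized two-sample test attains the Sobolev minimax rate $N^{-4s/(4s+d)}$ with a fixed kernel whose spectral density decays like $\|\omega\|^{-2\tau}$. They assume an eigenvalue condition and, if the covariance operator is estimated by sample splitting, that $s>\tau-d/4$. We determine the separation rate of this test for every $s>0$, with upper and lower bounds that match up to constants. For distributions supported in a cube, the test is minimax optimal if and only if $s\ge\max\{d/4,\tau-d/2\}$. Under the eigenvalue condition alone, it is optimal if and only if $s\ge\tau-d/4$. On the whole Sobolev class it is never optimal. With a fixed Gaussian kernel its rate on the whole class is $(\log N)^{-s}$, although the same kernel is minimax optimal on a cube when the reference measure is uniform. With a shrinking bandwidth, splitting costs nothing for any $s$, and an aggregated permutation test adapts at the price $\sqrt{\log\log N}$ in place of $\log\log N$. Over the general-domain class with smoothness $\theta\le1/4$, the test attains $N^{-3\theta/(2\theta+1)}$, and no test can do better for translation-invariant kernels. The proofs rest on a leave-one-out bound that holds for arbitrarily small regularization and on a converse to the power criterion for permutation tests.
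\end{abstract}

\section{Introduction}

The two-sample problem asks whether independent i.i.d.\ samples $X_1,\dots,X_n\sim P$ and $Y_1,\dots,Y_m\sim Q$ have the same law. A level-$\alpha$ test is judged by its separation rate, the smallest order of $\Delta$, in terms of $N=n+m$, at which it is uniformly powerful against alternatives at squared distance $\Delta$ from the null. On $\R^d$ the benchmark is the class of pairs with densities $p,q$ in
\[
\cF_{s,\Delta}:=\Big\{(P,Q):\ \|p\|_\infty\vee\|q\|_\infty\le M,\ \ \int\|\omega\|^{2s}|\hat p-\hat q|^2\,d\omega\le(2\pi)^dL^2,\ \ \|p-q\|_2^2\ge\Delta\Big\}.
\]
Its minimax rate is $N^{-4s/(4s+d)}$, which the maximum mean discrepancy (MMD) test of \citet{Gretton} attains if its bandwidth shrinks with $N$ \citep{LY24,Schrab}.

\paragraph{The spectral regularized test.}
Instead of changing the kernel, one can whiten the mean embeddings by a regularized inverse $g_\lambda(\Sigma_R)$ of the covariance operator of a reference measure $R$ \citep{BLY,HSL}. The natural reference is $R=(P+Q)/2$, and $\Sigma_R$ is then estimated from $l\asymp N$ held-out observations. The test was designed for the general-domain class
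\[
\mathcal P_{\theta,\Delta}:=\big\{(P,Q):\ u\in\mathrm{Ran}(\cT^\theta),\ \ \|\cT^{-\theta}u\|_{L^2(R)}\le L,\ \ \|u\|_{L^2(R)}^2\ge\Delta\big\},
\]
where $R=(P+Q)/2$, $u=dP/dR-1$, and $\cT$ is the centered integral operator of the kernel on $L^2(R)$. \citet{HS} proved that it also attains the Sobolev rate, either with a shrinking bandwidth or with a fixed kernel of finite smoothness.

\paragraph{The cost of estimating the covariance.}
These guarantees need $\hS+\lambda I$ to be comparable to $\Sigma_R+\lambda I$, which is ensured by $\lambda\gtrsim\log N/N$. They therefore deteriorate at low smoothness (Table~\ref{tab:rates}). \citet[Section~7]{HS} ask whether the deterioration is intrinsic, whether a fixed kernel can be optimal on all of $\cF_{s,\Delta}$, and what a fixed Gaussian kernel can achieve. More recently, \citet{LY26} obtained minimax rates with fewer covariance samples, assuming that the diagonal of the regularized kernel is bounded by a multiple of the effective dimension. That is an assumption on $R$, and it can fail for the mixture, whose density may be very small in places.

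\medskip
\noindent One would like the fixed-kernel test with estimated covariance to be optimal for every $s>0$, with no side condition. We show that this is false, and we find what the test does achieve. A region that the covariance sample misses receives the full weight $1/\lambda$. Test points that fall in it add noise to the statistic, even if $P$ and $Q$ agree there. The rate is decided by how many such regions the class allows.

\medskip
\noindent\textbf{Contributions.}
\begin{enumerate}[label=(\roman*)]
\item \emph{Exact rates for a fixed kernel.} Our main result, Theorem~\ref{thm:fixed}, gives the separation rate for all $s$, $\tau$ and $d$ on three nested classes. It improves Theorem~4.11(ii) of \citet{HS} by a power of $N$ for all $s<\tau-d/4$ under the same hypotheses, and it widens the range of optimality on bounded supports. Its lower bounds hold for every $\lambda$ and every admissible regularizer. Theorem~\ref{thm:anyR} extends the obstruction on the whole class to other reference measures.
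\item \emph{The Gaussian kernel.} With splitting, its rate on $\cF_{s,\Delta}$ is $(\log N)^{-s}$. On a cube with a uniform reference it is minimax optimal for every $s$, using polynomially many covariance samples (Theorem~\ref{thm:gauss}).
\item \emph{Shrinking bandwidth.} The threshold $s>d/4$ can be removed (Theorem~\ref{thm:shrink}).
\item \emph{General domains.} For $\theta\le1/4$ the test attains $N^{-3\theta/(2\theta+1)}$. This is the minimax rate over all tests, so here the threshold belongs to the problem itself (Theorem~\ref{thm:general}).
\item \emph{Adaptation.} An aggregated permutation test pays only $\sqrt{\log\log N}$, for every $s>0$ (Theorem~\ref{thm:adapt}).
\end{enumerate}
All proofs are in the Appendix.

\begin{table}[t]
\centering\small
\renewcommand{\arraystretch}{1.2}
\begin{tabular}{@{}llll@{}}
\toprule
Kernel & Class & \citet{HS} & This paper\\
\midrule
Finite smoothness & support in a cube & optimal if $s>\tau-d/4$ & iff $s\ge\max\{d/4,\tau-d/2\}$\\
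Finite smoothness & eigenvalue decay & optimal if $s>\tau-d/4$ & iff $s\ge\tau-d/4$\\
Finite smoothness & $\cF_{s,\Delta}$ & open & never optimal\\
Gaussian & $\cF_{s,\Delta}$ & no lower bound & exactly $(\log N)^{-s}$\\
Gaussian, $R$ uniform & support in a cube & $N^{-2s/(2s+d)}$ & optimal for all $s$\\
Shrinking bandwidth & $\cF_{s,\Delta}$ & optimal if $s>d/4$ & optimal for all $s$\\
Bounded & $\mathcal P_{\theta,\Delta}$, $\theta\le1/4$ & $(\log N/N)^{2\theta}$ & $N^{-3\theta/(2\theta+1)}$\\
\bottomrule
\end{tabular}
\caption{Guarantees for the spectral regularized test. Except in the fifth row, $R=(P+Q)/2$ and $l\asymp N$.}
\label{tab:rates}
\end{table}

\section{Setup}

\subsection{Notation}

Let $k$ be a measurable kernel with $\sup_xk(x,x)\le\kappa$ and separable reproducing kernel Hilbert space $\cH$. Put $k_x=k(\cdot,x)$, $\mu_P=\int k_x\,dP$ and $v=\mu_P-\mu_Q$. The covariance operator is defined by $\ip f{\Sigma_Rf}=\Var_Rf$. Its eigenvalues are $\lambda_1(\Sigma_R)\ge\lambda_2(\Sigma_R)\ge\cdots$, and
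\[
\cN(\lambda):=\sum_i\min\{1,\lambda_i(\Sigma_R)/\lambda\}\le\kappa/\lambda,\qquad
\eta:=\ip{(\Sigma_R+\lambda I)^{-1}v}{v}.
\]
Regularizers are always assumed to satisfy
\begin{equation}\label{eq:g}
C_\ell^2\le g_\lambda(x)(x+\lambda)\le C_u^2,\qquad x\in[0,2\kappa],
\end{equation}
as the Tikhonov regularizer $(x+\lambda)^{-1}$ does. We call $R$ \emph{dominating} if $\Sigma_P,\Sigma_Q\preccurlyeq c\,\Sigma_R$ for a fixed $c$. The mixture $(P+Q)/2$ is dominating with $c=2$.

We assume $2\le m\le n\le Dm$. Constants in $\lesssim$, $\asymp$ and $O_P$ depend only on the fixed parameters of the problem, and never on $N$, $l$, $\lambda$, $\Delta$, the bandwidth $h$ of a bandwidth family, or $(P,Q)$.

\subsection{Test statistic}

Let $Z_1,\dots,Z_l\sim R$, $l\ge2$, be i.i.d.\ and independent of the test samples. Set $\bar k=l^{-1}\sum_ik_{Z_i}$ and
\[
\hS:=\frac1{l-1}\sum_{i=1}^l(k_{Z_i}-\bar k)\otimes(k_{Z_i}-\bar k),\qquad \phi(x):=g_\lambda^{1/2}(\hS)(k_x-\bar k).
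\]
Note that $\tr\hS\le2\kappa$. The value $l=\infty$ means $\hS=\Sigma_R$ and $\bar k=\mu_R$. By \emph{sample splitting} we mean $R=(P+Q)/2$ and $l\asymp N$. With $U_1,\dots,U_N$ the pooled sample, the statistic is
\[
\hat\eta:=\sum_{i\ne j}w_{ij}\ip{\phi(U_i)}{\phi(U_j)},
\]
where $w_{ij}$ is $\frac1{n(n-1)}$ for two $X$'s, $\frac1{m(m-1)}$ for two $Y$'s, and $-\frac1{nm}$ otherwise. Each row of weights sums to zero, so translating $\phi$ has no effect, and $\hat\eta$ is the statistic of \citet{HS}. The test rejects when $\hat\eta$ exceeds the $(1-\alpha)$-quantile $\hat q_{1-\alpha}$ of its values $\hat\eta^\pi$ under all permutations $\pi$ of the pooled sample. It has level $\alpha\in(0,1)$.

Let $(\mathcal C_\Delta)$ be a family of classes. The test \emph{attains} $\Delta_N$ if, for each $\delta>0$, there are $C$ and a deterministic choice of $\lambda$ for which its power is at least $1-\delta$ on all of $\mathcal C_{C\Delta_N}$ when $N$ is large. It is \emph{blind} at a sequence $\Delta$ if $\limsup_N\inf_{\mathcal C_\Delta}\Prob\{\text{reject}\}\le\alpha$. We call $\Delta_N$ the \emph{separation rate} of the test if it attains $\Delta_N$ and, for every sequence $\lambda=\lambda_N>0$, is blind at every $\Delta=o(\Delta_N)$.

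For the Sobolev class we use the following kernels.

\begin{assumption}\label{ass:TI}
$k(x,y)=K(x-y)$, with $K\in C(\R^d)\cap L^1(\R^d)$ real and positive definite, and $\hat K>0$ everywhere.
\end{assumption}

Then $\|f\|_\cH^2=(2\pi)^{-d}\int|\hat f|^2/\hat K$ \citep[Theorem~10.12]{Wendland}. Put $m_K(\rho)=\min_{\|\omega\|\le\rho}\hat K(\omega)$. We say that $K$ has \emph{smoothness} $\tau>d/2$ if $\hat K(\omega)\asymp(1+\|\omega\|^2)^{-\tau}$, as for the Mat\'ern and Laplace kernels. In that case we write $\beta:=2\tau/d>1$.

\section{Power analysis}

Given the covariance sample, the test is an MMD test with feature map $\phi$. Let $S_P,S_Q$ be the covariance operators of $\phi$ under $P,Q$, and set
\[
\zeta:=\|\E_P\phi-\E_Q\phi\|^2,\quad \sigma:=\|S_P+S_Q\|_\HS,\quad \varrho:=\|S_P+S_Q\|_\op,\quad \Gamma:=\operatorname*{ess\,sup}_{P+Q}\|\phi\|^2 .
\]
By \eqref{eq:g}, $\Gamma\lesssim1/\lambda$ and $\zeta\lesssim\|v\|_\cH^2/\lambda$. Moreover, up to factors in $[C_\ell^2,C_u^2]$, the eigenvalues of $S_P+S_Q$ are the max--min values of the Rayleigh quotient
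\begin{equation}\label{eq:ray}
\mathcal R(f):=\frac{\Var_Pf+\Var_Qf}{\ip f{(\hS+\lambda I)f}},\qquad f\in\cH .
\end{equation}
In particular, if $\mathcal R\ge x$ on a subspace of dimension $j$, then $\sigma\ge C_\ell^2x\sqrt j$.

\subsection{Power criterion and its converse}

The next two results hold for any deterministic, bounded, measurable map $\phi$ into a separable Hilbert space. They show that the power is governed by $N\zeta/\sigma$.

\begin{proposition}[Power criterion]\label{prop:power}
Let $\delta\in(0,1)$ and $L_\alpha=2\vee\log(1/\alpha)$. There is $C=C(D,\delta)$ such that the power is at least $1-\delta$ whenever $\zeta>0$, $N\ge CL_\alpha^{3/2}$ and
\[
N\zeta\ge C\min\big\{L_\alpha\sigma,\ L_\alpha^{1/2}\sigma+L_\alpha^{3/2}(\varrho+\Gamma/N)\big\}.
\]
\end{proposition}

\begin{proposition}[Converse]\label{prop:converse}
Consider a sequence of triples $(P,Q,\phi)$ with $P\ll Q$ and $\sigma>0$, along which
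\[
\|dP/dQ-1\|_\infty\to0,\qquad \Gamma/(N\sigma)\to0,\qquad N\zeta/\sigma\to0 .
\]
Then the power is at most $\alpha+o(1)$.
\end{proposition}

For our random $\phi$, conditioning and passing to almost surely convergent subsequences shows that convergence in probability suffices in Proposition~\ref{prop:converse}.

\subsection{Signal and variance bounds}

\begin{theorem}[Bounds for every $\lambda$]\label{thm:moments}
Let $\lambda>0$ and $l\ge2$.
\begin{enumerate}[label=\textnormal{(\roman*)}]
\item For every $R$ and $\delta\in(0,1)$, $\Prob\{\zeta\ge C_\ell^2\delta\eta\}\ge1-\delta$.
\item If $R$ is dominating, then $\E\sigma^2\lesssim\big(1+\frac1{l\lambda}\big)^2\big(1+\cN(\lambda)\big)$.
\item If $R$ is dominating and supported in a fixed cube, and $K$ has smoothness $\tau$, then
\[
\E\sigma^2\lesssim1+\lambda^{-1/\beta}+\frac{l^{(3-2\beta)_+}}{(l\lambda)^2}.
\]
\end{enumerate}
\end{theorem}

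No comparison of $\hS$ with $\Sigma_R$ in operator norm is needed, and (iii) assumes nothing about the density of $R$. The use of exchangeability and rank-one updates in place of matrix concentration follows \citet{MR}, who bound the risk of ridge regression. Here we need a Hilbert--Schmidt norm, which we control through a quadratic potential. Part (iii) also uses local polynomial approximation, as in \citet{BS} and \citet{Wendland}, and a packing argument for the holes in the sample.

For fixed $\alpha$ and $\delta$, part (i) and Proposition~\ref{prop:power} give the form in which we use these results:
\begin{equation}\label{eq:crit}
\text{if }\sigma=O_P(\bar\sigma),\text{ the power is at least }1-\delta\text{ once }N\eta\ge C\bar\sigma\text{ and }N\ge C .
\end{equation}

\section{Minimax optimality}

\subsection{Discrepancy lower bounds}

The cutoff arguments of \citet[Theorem~4.1 and Proposition~4.15]{HS} also give useful bounds when $\lambda$ exceeds the cutoff level.

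\begin{lemma}\label{lem:signal}
\begin{enumerate}[label=\textnormal{(\roman*)}]
\item Under Assumption~\ref{ass:TI}, let $(P,Q)\in\cF_{s,\Delta}$ and let $R$ have a density bounded by $M$. With $\mu=m_K((2L^2/\Delta)^{1/(2s)})$, we have $\eta\ge\frac\Delta2\cdot\frac{\mu}{M\mu+\lambda}$.
\item Let $(P,Q)\in\mathcal P_{\theta,\Delta}$ and $R=(P+Q)/2$. With $\mu=(\Delta/(2L^2))^{1/(2\theta)}$, we have $\eta\ge2\Delta\,\frac\mu{\mu+\lambda}$.
\end{enumerate}
\end{lemma}

\subsection{Shrinking bandwidth}

\begin{theorem}[Separation rate, bandwidth family]\label{thm:shrink}
Let $K=\varphi(\cdot/h)$, where $\varphi$ satisfies Assumption~\ref{ass:TI}. Let $R$ have a density bounded by $M$, and let $l\ge2$ be arbitrary. For every $s>0$, the test with $h\asymp N^{-2/(4s+d)}$ and $\lambda\asymp h^d$ attains $N^{-4s/(4s+d)}$ over $\cF_{s,\Delta}$.
\end{theorem}

This removes from Theorem~4.5 of \citet{HS} the threshold $s>d/4$, the dominance condition, and the lower bound on $\|\Sigma_R\|_\op$.

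\subsection{Fixed kernel of finite smoothness}

Fix a cube $\Omega$ with $M|\Omega|>1$ and a constant $A>0$. Let $\cF^\Omega_{s,\Delta}$ consist of the pairs in $\cF_{s,\Delta}$ supported in $\Omega$. Let $\cF^A_{s,\Delta}$ consist of those with $\lambda_i(\Sigma_{(P+Q)/2})\le Ai^{-2\tau/d}$ for all $i$, which is the eigenvalue condition of \citet{HS}. For large $A$ we have $\cF^\Omega_{s,\Delta}\subset\cF^A_{s,\Delta}\subset\cF_{s,\Delta}$.

\begin{theorem}[Separation rate, fixed kernel]\label{thm:fixed}
Let $K$ have smoothness $\tau>d/2$, and let $A$ be sufficiently large. Under sample splitting, for every $s>0$, the separation rate of the test is $N^{-e}$, where
\begin{align*}
\textnormal{(i)}\quad e&=\min\Big\{\frac{4s}{4s+d},\ \frac{s}{s+\tau}\min\Big(2,\ \frac12+\frac{2\tau}d\Big)\Big\}&&\text{over }\cF^\Omega_{s,\Delta};\\
\textnormal{(ii)}\quad e&=\min\Big\{\frac{4s}{4s+d},\ \frac{s}{s+\tau}\Big(2-\frac d{4\tau}\Big)\Big\}&&\text{over }\cF^A_{s,\Delta};\\
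\textnormal{(iii)}\quad e&=\min\Big\{\frac{2s}{2s+\tau},\ \frac{s}{s+\tau}\cdot\frac32\Big\}&&\text{over }\cF_{s,\Delta}.
\end{align*}
Hence the test is minimax optimal in \textnormal{(i)} if and only if $s\ge\max\{d/4,\tau-d/2\}$, in \textnormal{(ii)} if and only if $s\ge\tau-d/4$, and in \textnormal{(iii)} for no $s$.
\end{theorem}

\begin{remark}[Comparison with the earlier rate]
The upper bound in (ii) uses only the lower bound on $\hat K$. It holds for every $A$ and for every dominating $R$ with density at most $M$ that obeys the eigenvalue condition. It therefore applies under the hypotheses of \citet[Theorem~4.11]{HS}. Their rate for $s\le\tau-d/4$ is $(\log N/N)^{s/\tau}$, and our exponent exceeds $s/\tau$ whenever $s<\tau-d/4$. For the Laplace kernel on a cube in dimension $d\ge2$, (i) lowers the threshold from $s>d/4+1/2$ to $s\ge d/4$.
\end{remark}

\subsection{The Gaussian kernel}

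\begin{theorem}[Separation rate, fixed Gaussian kernel]\label{thm:gauss}
Let $K(z)=e^{-\|z\|^2/(2h_0^2)}$ with $h_0$ fixed, and let $s>0$.
\begin{enumerate}[label=\textnormal{(\roman*)}]
\item Under sample splitting, the separation rate over $\cF_{s,\Delta}$ is $(\log N)^{-s}$.
\item Let $R$ be supported on $\Omega$, with a density bounded above and below there by fixed positive constants. Put $j=\lceil N^{2/(4s+d)}\rceil$. If $\lambda=j^{-2j}$ and $l/j^{3d}\to\infty$, the test attains $N^{-4s/(4s+d)}$ over $\cF^\Omega_{s,\Delta}$.
\end{enumerate}
\end{theorem}

These answer the two questions on the Gaussian kernel in \citet[Section~7]{HS}. Their rate $N^{-2s/(2s+d)}$ comes from a band-limited witness function, whose norm at frequency $j$ is $e^{O(j^2)}$. On a cube, a polynomial of degree $j$ times a Gaussian approximates equally well and has norm only $e^{O(j\log j)}$. For regression with a fixed Gaussian kernel and exponentially small $\lambda$, see \citet{LB} and \citet{LR}.

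\subsection{General-domain alternatives}

\begin{theorem}[Minimax rate, low smoothness]\label{thm:general}
Let $0<\theta\le1/4$.
\begin{enumerate}[label=\textnormal{(\roman*)}]
\item For every bounded kernel, the test with sample splitting and $\lambda=1/l$ attains $N^{-3\theta/(2\theta+1)}$ over $\mathcal P_{\theta,\Delta}$.
\item Suppose there are $c_0>0$ and an infinite set of points all of whose Gram matrices are at least $c_0I$. This holds under Assumption~\ref{ass:TI}. Then every level-$\alpha$ test is blind over $\mathcal P_{\theta,\Delta}$ at $\Delta=o(N^{-3\theta/(2\theta+1)})$.
\end{enumerate}
\end{theorem}

For $\theta<1/4$ this rate lies strictly between the two rates in \citet[Theorem~4.17]{HS}: $(\log N/N)^{2\theta}$ under splitting, and $N^{-4\theta/(4\theta+1)}$ with free covariance samples. Part (ii) adapts the construction with heavy and light atoms from closeness testing of discrete distributions \citep{Batu,Chan,DK}.

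\section{Choice of reference measure}

The failure on the whole Sobolev class is not peculiar to the mixture or to splitting.

\begin{theorem}[Dominating references]\label{thm:anyR}
Let $R$ be any dominating probability measure, possibly depending on $(P,Q)$ and $N$. Let $2\le l\le\infty$ and suppose $N^2(\lambda+1/l)\to\infty$. If $K$ has smoothness $\tau$, the test is blind over $\cF_{s,\Delta}$ at $\Delta=o(N^{-2s/(2s+\tau)})$. If $K$ is Gaussian, it is blind at $\Delta=o((\log N)^{-s})$.
\end{theorem}

The condition holds for every $\lambda$ if $l=o(N^2)$. In this range the rate $N^{-2s/(2s+\tau)}$, which \citet{HS} derive from the trace bound, cannot be improved. The obstruction is that $R$ has finite mass, and it disappears for Lebesgue measure.

\begin{proposition}[Lebesgue reference]\label{prop:leb}
Let $K$ be Gaussian or of smoothness $\tau$. Let $\Sigma=\int_{\R^d}k_x\otimes k_x\,dx$ and $\phi(x)=(\Sigma+\lambda I)^{-1/2}k_x$, with $\lambda=m_K(N^{2/(4s+d)})$. For every $s>0$, the resulting test attains $N^{-4s/(4s+d)}$ over $\cF_{s,\Delta}$.
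\end{proposition}

This is the MMD test for the kernel with spectral density $\hat K/(\hat K+\lambda)$. It is thus a convolution test in the spirit of \citet{Fromont} and \citet{Schrab}, and we include it only to locate the obstruction.

\section{Adaptive test}

Use sample splitting and the kernels $\varphi(\cdot/h)$ of Theorem~\ref{thm:shrink}. Let $\mathcal G$ be the set of pairs $(\lambda,h)=(2^{-i},2^{-j})$, with integers $i,j\ge0$, such that $\lambda\wedge h^d\ge N^{-2}$. The adaptive test rejects if the test at $(\lambda,h)=(1/l,1)$ rejects at level $\alpha/2$, or if some test in $\mathcal G$ rejects at level $\alpha/(2|\mathcal G|)$. The class $\mathcal P_{\theta,\Delta}$ refers to the kernel with $h=1$.

\begin{theorem}[Adaptation]\label{thm:adapt}
The adaptive test has level $\alpha$. With $N_*=N/\sqrt{\log\log N}$, it attains
\begin{itemize}
\item $N_*^{-4s/(4s+d)}$ over $\cF_{s,\Delta}$, for every $s>0$;
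\item $N_*^{-4\theta/(4\theta+1)}$ over $\mathcal P_{\theta,\Delta}$, for every $\theta>1/4$;
\item $N^{-3\theta/(2\theta+1)}$ over $\mathcal P_{\theta,\Delta}$, for every $\theta\in(0,1/4]$.
\end{itemize}
\end{theorem}

The permutation tests of \citet{KBW}, \citet{Schrab}, \citet{HS} and \citet{LY26} have $N/\log\log N$ in place of $N_*$. The square root is the price that \citet{Ingster00} showed to be necessary in goodness-of-fit testing, and the gap was pointed out by \citet{KBW} and \citet{HSL}. We close it by combining the pairing device of \citet{KBW} with the Hanson--Wright inequality and a bound on the operator norm of the Gram matrix. For general concentration results on double-indexed permutation statistics, see \citet{Zou}.

\section{Discussion}

The three smoothness thresholds of \citet{HS} have different causes. For a bandwidth family, the threshold came from the analysis. For a fixed kernel, a threshold is a property of the test, and its location depends on how far the distributions may spread. On a general domain, it is a property of the testing problem.

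Some cases are not covered. The lower bounds in Theorems~\ref{thm:fixed}, \ref{thm:gauss} and~\ref{thm:anyR} concern one deterministic $\lambda$ and a covariance sample independent of the test sample. They do not address a covariance operator computed from the pooled test sample. Theorem~\ref{thm:anyR} leaves open the range in which both $l\gtrsim N^2$ and $\lambda\lesssim N^{-2}$. Finally, we have not determined the rate of the Gaussian kernel on a cube under splitting, when the densities may be arbitrarily small.

\appendix
\section{Proofs}

\subsection{Proof of Proposition~\ref{prop:power}}

Translate $\phi$ so that $\E_Q\phi=0$. Then $\|\phi\|^2\le4\Gamma$, and $b=\E_P\phi$ has $\|b\|^2=\zeta$. Write $\phi(U_i)=b_i+e_i$, with $b_i\in\{0,b\}$ and $\E e_i=0$. Then
\[
\hat\eta-\zeta=\sum_{i\ne j}w_{ij}\ip{e_i}{e_j}+2\sum_{i\ne j}w_{ij}\ip{e_i}{b_j}.
\]
Since $|w_{ij}|\lesssim N^{-2}$ and $\varrho\le\sigma$, we get $\E(\hat\eta-\zeta)^2\lesssim\sigma^2/N^2+\sigma\zeta/N$. The hypothesis implies $N\zeta\ge C\sigma$, so $\hat\eta\ge\zeta/2$ with probability at least $1-\delta/2$ if $C$ is large.

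Let $G$ be the Gram matrix of the vectors $\phi(U_i)$, with its diagonal set to zero. For any labelling, the statistic is the average of
\[
\frac1{m(m-1)}\sum_{i\ne j}B_{ij},\qquad B_{ij}=\ip{\phi(U_{a_i})-\phi(U_{a_i'})}{\phi(U_{a_j})-\phi(U_{a_j'})},\quad B_{ii}=0,
\]
over all matchings of the $m$ points $a_i'$ of the second sample to distinct points $a_i$ of the first \citep{KBW}. For a uniformly random labelling and matching, the law of the pairs is unchanged by independent swaps within pairs. These swaps multiply $B_{ij}$ by $\epsilon_i\epsilon_j$, with independent random signs $\epsilon_i$. The matrix $B$ is the off-diagonal part of $O^\top GO$, where $O$ has orthogonal columns of norm $\sqrt2$. Hence $\|B\|_\HS\le2\|G\|_\HS$ and $\|B\|_\op\le4\|G\|_\op$.

The Hanson--Wright inequality \citep{RV} gives $\|\sum_{i\ne j}\epsilon_i\epsilon_jB_{ij}\|_{L^r}\lesssim\sqrt r\|B\|_\HS+r\|B\|_\op$ for $r\ge2$. By Jensen's inequality, and Markov's inequality with $r=L_\alpha$,
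\begin{equation}\label{eq:quant}
\hat q_{1-\alpha}\lesssim N^{-2}\big(L_\alpha^{1/2}\|G\|_\HS+L_\alpha\|G\|_\op\big).
\end{equation}

Each $\E\,\phi(U_i)\otimes\phi(U_i)$ is at most $W=S_P+S_Q+b\otimes b$, so $\E\|G\|_\HS^2\le N^2\|W\|_\HS^2$. Expand $\tr G^4$ over closed walks of length four, which visit four, three or two distinct indices. H\"older's inequality for Schatten norms gives
\begin{align*}
\E\tr G^4&\le N^4\|W\|_\op^2\|W\|_\HS^2+2N^3(4\Gamma)\|W\|_\op\|W\|_\HS^2+N^2(4\Gamma)^2\|W\|_\HS^2\\
&=N^2\|W\|_\HS^2\,(N\|W\|_\op+4\Gamma)^2 .
\end{align*}
Thus, with probability at least $1-\delta/2$ and constants depending on $\delta$,
\[
\|G\|_\op\le\|G\|_\HS\lesssim N(\sigma+\zeta),\qquad \|G\|_\op\lesssim N\sqrt{(\sigma+\zeta)(\varrho+\zeta+\Gamma/N)}.
\]
Insert these in \eqref{eq:quant} and use $L_\alpha\sqrt{xy}\le L_\alpha^{1/2}x+L_\alpha^{3/2}y$. This gives
\[
N\hat q_{1-\alpha}\lesssim\min\{L_\alpha\sigma,\ L_\alpha^{1/2}\sigma+L_\alpha^{3/2}(\varrho+\Gamma/N)\}+L_\alpha^{3/2}\zeta .
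\]
For large $C$ it follows that $\hat q_{1-\alpha}\le\zeta/4$. \qed

\subsection{Proof of Proposition~\ref{prop:converse}}

Translate $\phi$ so that $\E_Q\phi=0$, and put $S=S_Q$ and $\varepsilon=\|dP/dQ-1\|_\infty$. Since $S_P\preccurlyeq(1+\varepsilon)S$, we may redefine $\sigma=\|S\|_\HS$ and $\varrho=\|S\|_\op$. As $\sigma\le\tr S\le\Gamma$, the hypotheses force $N\to\infty$.

\medskip\noindent\textbf{Step 1: coupling with the null.}
Couple each $U_i$ maximally with $U_i'\sim Q$, independently over $i$. Put $\xi_i=\phi(U_i')$ and write $\phi(U_i)=\xi_i+b_i+e_i$, with $b_i=\E\phi(U_i)$ and $\E e_i=0$. For every vector $f$,
\[
\E\ip{e_i}f^2\le2\int\ip{\phi}f^2\,d|P-Q|\le2\varepsilon\ip f{Sf}.
\]
Let $\hat\eta_0^\pi$ be the permuted statistic of the sample $(U_i')$, and let $w^\pi$ be the permuted weights. Then
\[
\hat\eta^\pi-\hat\eta_0^\pi=\sum_{i\ne j}w^\pi_{ij}\big[\ip{e_i}{2\xi_j+e_j}+2\ip{b_i}{\xi_j+e_j}+\ip{b_i}{b_j}\big].
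\]
In the first sum, terms with different sets $\{i,j\}$ are uncorrelated. The three sums therefore have second moments $O(\varepsilon\sigma^2/N^2)$, $O(\sigma\zeta/N)$ and $O(\zeta^2)$, uniformly in $\pi$. All are $o(\sigma^2/N^2)$. So there is $\delta_N=o(\sigma/N)$ with
\begin{equation}\label{eq:couple}
\max_\pi\Prob\{|\hat\eta^\pi-\hat\eta_0^\pi|>\delta_N\}\to0 .
\end{equation}

\noindent\textbf{Step 2: anti-concentration.}
We claim that, for uniformly random $\pi$,
\begin{equation}\label{eq:anti}
\Prob\{|\hat\eta_0-\hat\eta_0^\pi|\le2\delta_N\}\to0 .
\end{equation}
Let $I_0$ be the set of indices that are in the first sample both before and after $\pi$. Let $I_+$ and $I_-$ be the sets that leave and enter it. With probability tending to one all three have size $\asymp N$, and we fix such a $\pi$. The weights between two indices of $I_0$ are unchanged by $\pi$. Hence
\[
\hat\eta_0-\hat\eta_0^\pi=2\Big(\frac1{n(n-1)}+\frac1{nm}\Big)\sum_{i\in I_0}\ip{\xi_i}{\Xi}+(\text{terms free of }I_0),\qquad \Xi=\sum_{I_+}\xi_j-\sum_{I_-}\xi_j .
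\]
Given $(\xi_j)_{j\notin I_0}$, the sum has i.i.d.\ terms with variance $V=\ip\Xi{S\Xi}$ and some fourth moment $V_4$. By the Berry--Esseen theorem, the conditional probability in \eqref{eq:anti} is at most a constant times
\[
\frac{N^2\delta_N}{\sqrt{NV}}+\sqrt{\frac{V_4}{NV^2}} .
\]
For independent copies $\xi,\xi'$ we have $\E\ip\xi{\xi'}^4\lesssim\Gamma^2\sigma^2$ and $\E\ip\xi{S\xi}^2\lesssim\Gamma\sigma^3$. Thus $\E V_4\lesssim N\Gamma^2\sigma^2+N^2\Gamma\sigma^3=o(N^3\sigma^4)$. It remains to show that $N\sigma^2/V=O_P(1)$.

Put $J=|I_+|+|I_-|$. By passing to subsequences, we may assume that $\varrho/\sigma$ converges. We have
\[
\E V=J\sigma^2,\qquad \Var V\le J\,\E\ip\xi{S\xi}^2+2J^2\tr S^4\lesssim N\Gamma\sigma^3+N^2\varrho^2\sigma^2 .
\]
If $\varrho/\sigma\to0$, then $V/(J\sigma^2)\to1$ in probability. Otherwise $\varrho\asymp\sigma$, and $V\ge\varrho\ip\Xi f^2$ for a top unit eigenvector $f$ of $S$. The summands of $\ip\Xi f$ are bounded by $2\sqrt\Gamma=o(\sqrt{J\varrho})$, so $\ip\Xi f/\sqrt{J\varrho}$ is asymptotically standard normal. In both cases $N\sigma^2/V=O_P(1)$, which proves \eqref{eq:anti}.

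\medskip\noindent\textbf{Step 3: conclusion.}
By \eqref{eq:couple} and \eqref{eq:anti}, the events $\{\hat\eta^\pi\ge\hat\eta\}$ and $\{\hat\eta_0^\pi\ge\hat\eta_0\}$ differ with probability $o(1)$. So the permutation $p$-values $\mathsf p$ and $\mathsf p_0$ of the two samples satisfy $\E|\mathsf p-\mathsf p_0|\to0$. Rejection implies $\mathsf p\le\alpha$, and exchangeability gives $\Prob\{\mathsf p_0\le x\}\le x$ for all $x\geq 0$. \qed

\subsection{Local polynomial approximation}

Cubes are half-open. Let $\mathcal Q$ be the space of polynomials of degree less than $\lceil\tau\rceil$, and let $d_0=\dim\mathcal Q$. The following facts are classical in substance \citep{BS,Wendland}.

\begin{lemma}\label{lem:poly}
Let $K$ have smoothness $\tau$, and let $E$ be a cube.
\begin{enumerate}[label=\textnormal{(\alph*)}]
\item There is a linear map $\pi_E:\cH\to\mathcal Q$ with $\sup_E|f-\pi_Ef|^2\lesssim|E|^{\beta-1}\|f\|_\cH^2$.
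\item There is $m_0=m_0(d,\tau)$ with the following property. If a finite set $\mathsf X\subset E$ meets each of the $2^{m_0d}$ dyadic subcubes of $E$ of generation $m_0$, then for all $f\in\cH$ and $c\in\R$,
\[
\sup_E|f+c|^2\lesssim\max_{\mathsf X}|f+c|^2+|E|^{\beta-1}\|f\|_\cH^2 .
\]
\item If $|E|\gtrsim1$, then $\lambda_i(\int_Ek_x\otimes k_x\,dx)\lesssim(|E|/i)^\beta$. If $R$ is supported in a fixed cube, then $\cN(\lambda)\lesssim1+\lambda^{-1/\beta}$.
\end{enumerate}
\end{lemma}

\begin{proof}
(a) Let $r$ be the side of $E$, and split $f$ at frequency $1/r$. By Cauchy--Schwarz, the square of the high-frequency part is at most a constant times $\|f\|_\cH^2\int_{\|\omega\|>1/r}\hat K\lesssim r^{2\tau-d}\|f\|_\cH^2$. Let $\pi_Ef$ be the Taylor polynomial of the low-frequency part at the center of $E$. On $E$, the squared remainder is at most a constant times
\[
r^{2\lceil\tau\rceil}\|f\|_\cH^2\int_{\|\omega\|\le1/r}\|\omega\|^{2\lceil\tau\rceil}\hat K\lesssim r^{2\tau-d}\|f\|_\cH^2 .
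\]
Finally, $r^{2\tau-d}=|E|^{\beta-1}$.

(b) On $\mathcal Q$ we have $\sup_E\|\nabla\pi\|\lesssim r^{-1}\sup_E|\pi|$. So $\sup_E|\pi|\le2\max_{\mathsf X}|\pi|$ if $m_0$ is large. Apply this to $\pi_Ef+c$ and use (a).

(c) Cut the cube into $J$ congruent subcubes. The functions annihilated by all the corresponding maps in (a) form a subspace of codimension at most $d_0J$. The projection of $k_x$ on this subspace has squared norm $\lesssim(|E|/J)^{\beta-1}$ for $x\in E$. Thus, for a measure of mass $w$ on $E$, the eigenvalues beyond the first $d_0J$ sum to at most a constant times $w(|E|/J)^{\beta-1}$. Take $J\asymp i$ for the first claim, using $\lambda_1\le\|\hat K\|_\infty$ for $i<2d_0$. Take $J\asymp1+\lambda^{-1/\beta}$ for the second.
\end{proof}

\subsection{Proof of Theorem~\ref{thm:moments}}

For (i), let $f=(\Sigma_R+\lambda I)^{-1}v$. Then $\ip fv=\eta=\E\ip f{(\hS+\lambda I)f}$. By \eqref{eq:g} and Cauchy--Schwarz, $\zeta\ge C_\ell^2\eta^2/\ip f{(\hS+\lambda I)f}$. Now apply Markov's inequality. For $l=\infty$, (ii) and (iii) follow from \eqref{eq:ray} and Lemma~\ref{lem:poly}(c), so let $l<\infty$.

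\medskip\noindent\textbf{Step 1: removing the centering.}
Work in $\cH\oplus\R$ with $V_i=(k_{Z_i},1)$. For $F=(f,c)$ write $F(x)=f(x)+c$, so that $F(Z_i)=\ip F{V_i}$. Put
\[
a=l\lambda,\qquad \tilde\Sigma=\E V_1\otimes V_1,\qquad B_j=a\Big(aI+\sum_{i\le j}V_i\otimes V_i\Big)^{-1}.
\]
The map $f\mapsto F=(f,-\ip f{\bar k})$ is linear and injective. It satisfies $\Var_Rf\le\ip F{\tilde\Sigma F}$ and $\lambda\ip F{B_l^{-1}F}\le(1+\kappa)\ip f{(\hS+\lambda I)f}$. Dominance, \eqref{eq:ray} and the max--min principle give
\[
\E\sigma^2\lesssim s_l/\lambda^2,\qquad s_j:=\E\tr(B_j\tilde\Sigma B_j\tilde\Sigma)=\E\ip{B_jV}{V'}^2,
\]
where $V,V'$ are fresh independent copies of $V_1$. Since $B_j$ decreases with $j$, so does $s_j$.

\medskip\noindent\textbf{Step 2: a quadratic potential.}
Let $y=a+\ip{B_jV}V$, $y'=a+\ip{B_jV'}{V'}$ and $\Phi_j=\E y'^2-a^2\ge0$. By the Sherman--Morrison formula, taking $V$ as the next observation lowers $y'$ by $z=\ip{B_jV}{V'}^2/y\le y'$. It therefore lowers $y'^2$ by $z(2y'-z)\ge zy'$. By the symmetry of $V$ and $V'$,
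\[
\Phi_j-\Phi_{j+1}\ge\E\Big[\frac12\Big(\frac{y'}y+\frac y{y'}\Big)\ip{B_jV}{V'}^2\Big]\ge s_j .
\]
Put $l'=\lceil l/2\rceil$ and sum over $l'-1\le j<l$. This gives $s_l\le2\Phi_{l'-1}/l$. In the rest of the proof all indices are at most $l'$. Define the leave-one-out quantities
\[
x_i:=\Big\langle\Big(aI+\sum_{j\ne i}V_j\otimes V_j\Big)^{-1}V_i,V_i\Big\rangle=\sup_{F\ne0}\frac{F(Z_i)^2}{a\|F\|^2+\sum_{j\ne i}F(Z_j)^2}.
\]
By exchangeability, $\Phi_{l'-1}=(a^2/l')\,\E\sum_i(x_i^2+2x_i)$. Hence
\begin{equation}\label{eq:loo}
\E\sigma^2\lesssim\E\sum_i(x_i^2+2x_i).
\end{equation}

\noindent\textbf{Step 3: proof of (ii).}
Let $T=\sum_iV_i\otimes V_i$. For any subspace $\mathcal V$,
\[
\sum_i\frac{x_i}{1+x_i}=\tr T(T+aI)^{-1}\le\dim\mathcal V+\frac1a\sum_i\operatorname{dist}(V_i,\mathcal V)^2 .
\]
Take $\mathcal V$ to be spanned by $\E V_1$ and the eigenvectors of $\Sigma_R$ with eigenvalue above $\lambda$. Then
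\begin{equation}\label{eq:lev}
\E\sum_i\frac{x_i}{1+x_i}\le1+\cN(\lambda).
\end{equation}
Now $x^2+2x\le2(1+x)^2\frac x{1+x}$ and $x_i\le(1+\kappa)/a$. Together with \eqref{eq:loo}, this proves (ii).

\medskip\noindent\textbf{Step 4: proof of (iii).}
Let $\Omega$ be the supporting cube. For a constant $C_1\geq 1$ and a dyadic subcube $E\subset\Omega$, call $i$ \emph{exceptional for $E$} if $Z_i\in E$ and $x_i>C_1\max\{1,|E|^{\beta-1}/a\}$. If $C_1$ is large, two facts hold.

\emph{At most $d_0$ indices are exceptional for $E$.} Given $d_0+1$ sample points in $E$, there is a relation $\sum_jc_j\pi(Z_j)=0$ among them, valid for all $\pi\in\mathcal Q$, with $\max_j|c_j|=c_i=1$ for one of the indices $i$. Lemma~\ref{lem:poly}(a) gives $F(Z_i)^2\lesssim\sum_{j\ne i}F(Z_j)^2+|E|^{\beta-1}\|F\|^2$. So this $i$ is not exceptional.

\emph{If $i$ is exceptional for $E$, some subcube of $E$ of generation $m_0+1$ contains no sample point.} By Lemma~\ref{lem:poly}(b), some subcube of generation $m_0$ contains no $Z_j$ with $j\ne i$. One of its children also avoids $Z_i$.

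Call $i$ \emph{bad} if $x_i>C_1$, and let $E_i$ be the largest dyadic cube for which a bad $i$ is exceptional. Then $ax_i\lesssim|E_i|^{\beta-1}$, by maximality or, if $E_i=\Omega$, because $ax_i\le1+\kappa$. The empty subcube of $E_i$ lies in a maximal empty dyadic cube $E_i'$. Since $Z_i\in E_i$, the cube $E_i$ is one of the $m_0+1$ nearest ancestors of $E_i'$. Maximal empty dyadic cubes are disjoint, and each cube equals $E_i$ for at most $d_0$ indices. Therefore
\[
\sum_{i\text{ bad}}|E_i|\le d_0(m_0+1)2^{(m_0+1)d}|\Omega|\lesssim1 .
\]
It follows, using H\"older's inequality if $2\beta-2<1$, that
\[
\sum_{i\text{ bad}}(x_i^2+2x_i)\lesssim a^{-2}\sum_{i\text{ bad}}|E_i|^{2\beta-2}\lesssim a^{-2}l^{(3-2\beta)_+}.
\]
For all other indices, $x_i^2+2x_i\lesssim x_i/(1+x_i)$. Now \eqref{eq:loo}, \eqref{eq:lev} and Lemma~\ref{lem:poly}(c) give (iii). \qed

\subsection{Proof of Lemma~\ref{lem:signal}}

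For every nonzero $f\in\cH$, Cauchy--Schwarz gives
\begin{equation}\label{eq:witness}
\eta\ge\frac{\ip fv^2}{\Var_Rf+\lambda\|f\|_\cH^2}.
\end{equation}
For (i), let $f$ be the part of $p-q$ with frequencies $\|\omega\|\le(2L^2/\Delta)^{1/(2s)}$. The remaining part has squared $L^2$ norm at most $\Delta/2$, so $\ip fv=\|f\|_2^2\ge\Delta/2$. Also $\Var_Rf\le M\|f\|_2^2$ and $\|f\|_\cH^2\le\|f\|_2^2/\mu$.

For (ii), write $\cT=\mathcal I\mathcal I^*$ and $\Sigma_R=\mathcal I^*\mathcal I$, where $\mathcal If=f-\E_Rf\in L^2(R)$. Then $v=2\mathcal I^*u$ and $\eta=4\ip{\cT(\cT+\lambda I)^{-1}u}u$. The component of $u$ on eigenvalues below $\mu$ has squared norm at most $\mu^{2\theta}L^2=\Delta/2$. On the rest, $\cT(\cT+\lambda I)^{-1}\ge\mu/(\mu+\lambda)$. \qed

\subsection{Proof of Theorem~\ref{thm:shrink}}

We have $\|\Sigma_P\|_\HS^2\le\iint K(x-y)^2p(x)p(y)\,dx\,dy\le Mh^d\|\varphi\|_2^2$ and $\|\Sigma_P\|_\op\le M\|\hat K\|_\infty\lesssim h^d$, and likewise for $Q$. Since $\lambda\asymp h^d$, \eqref{eq:ray} shows that, surely,
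\begin{equation}\label{eq:band}
\sigma\lesssim h^{-d/2},\qquad\varrho\lesssim1,\qquad\Gamma\lesssim h^{-d}.
\end{equation}
If $\Delta\ge2L^2h^{2s}$, then $\mu\ge m_K(1/h)\gtrsim h^d$ in Lemma~\ref{lem:signal}(i), so $\eta\gtrsim\Delta$. Condition \eqref{eq:crit} then holds for $\Delta\ge Ch^{-d/2}/N$. Both requirements are of order $N^{-4s/(4s+d)}$. \qed

\subsection{Upper bounds in Theorems~\ref{thm:fixed}, \ref{thm:gauss}(i) and \ref{thm:general}(i)}

Let $K$ have smoothness $\tau$ and put $\mu_*=\Delta^{\tau/s}\le1$. For $\lambda\ge\mu_*$, Lemma~\ref{lem:signal}(i) gives $\eta\gtrsim\Delta\mu_*/\lambda$. We apply \eqref{eq:crit} in each case.

On $\cF^\Omega_{s,\Delta}$ take $\lambda=\mu_*$. By Theorem~\ref{thm:moments}(iii), it suffices that
\[
N\Delta\ge C\mu_*^{-1/(2\beta)}=C\Delta^{-d/(4s)}\qquad\text{and}\qquad\Delta^{1+\tau/s}\ge CN^{-\min\{2,\,\beta+1/2\}} .
\]
On $\cF^A_{s,\Delta}$ take $\lambda=\mu_*\vee l^{-1}$. Here $\cN(\lambda)\lesssim\lambda^{-1/\beta}$. By Theorem~\ref{thm:moments}(ii), it suffices that $N\Delta\mu_*\ge C\lambda^{1-1/(2\beta)}$. Up to constants, this means $N\Delta^{1+d/(4s)}\ge C$ and $\Delta^{1+\tau/s}\ge CN^{-2+1/(2\beta)}$.

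On $\cF_{s,\Delta}$ take the same $\lambda$ and use $\cN(\lambda)\le\kappa/\lambda$. It suffices that
\begin{equation}\label{eq:whole}
N\Delta\min\{\sqrt{\mu_*},\ \mu_*\sqrt l\}\ge C .
\end{equation}
These conditions give the three exponents of Theorem~\ref{thm:fixed}.

For the Gaussian kernel and $\Delta=C(\log N)^{-s}$ with $C$ large, we have $\mu\gtrsim N^{-1/2}$ in Lemma~\ref{lem:signal}(i). The last argument applies with $\mu_*=N^{-1/2}$, and \eqref{eq:whole} holds.

On $\mathcal P_{\theta,\Delta}$ with $\lambda=1/l$, we have $\sigma=O_P(\sqrt N)$ and $\eta\gtrsim\Delta\min\{1,N\Delta^{1/(2\theta)}\}$. So it suffices that $\Delta\ge CN^{-1/2}$ and $\Delta\ge CN^{-3\theta/(2\theta+1)}$. The second condition implies the first when $\theta\le1/4$. \qed

\subsection{Lower bounds in Theorems~\ref{thm:fixed}, \ref{thm:gauss}(i) and \ref{thm:anyR}}

The exponent $4s/(4s+d)$ comes from the classical minimax bound \citep{Ingster87,LY24}. It states that if $\Delta=o(N^{-4s/(4s+d)})$, every level-$\alpha$ test using $O(N)$ observations is blind over the bump perturbations of the uniform law on a cube. These lie in $\cF^\Omega_{s,\Delta}$, and hence in $\cF^A_{s,\Delta}$ by Lemma~\ref{lem:poly}(c). For the other exponents we verify the hypotheses of Proposition~\ref{prop:converse}.

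\medskip\noindent\textbf{Step 1: the perturbation.}
We use a modulated bump, as in \citet[Proposition~4.3]{HS}. Let $\chi\ge0$ be a fixed, even, nonzero Schwartz function. Let $q$ be a density with $c_1\chi\le q\le M'$, for fixed $c_1>0$ and $M'<M$. Put
\[
p=q+\psi,\qquad\psi(x)=b\,\chi(x)\sin(\rho x_1),\qquad\rho=c_2\Delta^{-1/(2s)},
\]
with $b\asymp\sqrt\Delta$ chosen so that $\|\psi\|_2^2=\Delta$. Then $\int\psi=0$ and $\hat\psi=\frac b{2i}(\hat\chi(\cdot-\rho e_1)-\hat\chi(\cdot+\rho e_1))$. Hence $\int\|\omega\|^{2s}|\hat\psi|^2\lesssim\Delta\rho^{2s}$, and $(P,Q)\in\cF_{s,\Delta}$ if $c_2$ and $\Delta$ are small. Also $\|dP/dQ-1\|_\infty\lesssim\sqrt\Delta\to0$. Splitting $\|v\|_\cH^2=(2\pi)^{-d}\int\hat K|\hat\psi|^2$ at $\|\omega\|=\rho/2$ gives
\begin{equation}\label{eq:zup}
\zeta\lesssim\Delta\mu_*/\lambda .
\end{equation}
Here $\mu_*=\Delta^{\tau/s}$ if $K$ has smoothness $\tau$, and $\mu_*=\exp(-c_3\Delta^{-1/s})$ if both $K$ and $\chi$ are Gaussian. It remains to choose $q$ so that $\sigma$ is large.

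\medskip\noindent\textbf{Step 2: the whole class.}
Let $R$, $l$ and $\lambda$ be as in Theorem~\ref{thm:anyR}, and put $\nu=\min\{1,\lambda+1/l\}$. Let $\chi$ be a Gaussian density bounded by $M/2$. Let $W$ be uniform on a cube of integer side and volume $V$, and let $Q$ be the equal mixture of $\chi$ and $W$. The operator $\hS$ has at most $j_0=\min\{l,2\kappa/\lambda\}$ eigenvalues above $\lambda$. Choose $V\asymp1/\nu$ with $V\ge\max\{2j_0+2,2/M\}$.

Let $y$ be constant on each of the $V$ unit cells of the cube and zero outside. Restricting the Fourier integral to $[-\pi,\pi]^d$ gives
\[
\iint K(x-x')y(x)y(x')\,dx\,dx'\ge(2/\pi)^{2d}m_K(\pi\sqrt d)\,\|y\|_2^2 .
\]
So $\int k_x\otimes k_x\,dW$ has $V$ eigenvalues $\gtrsim1/V$. Centering is a rank-one change, and $\Sigma_Q\succcurlyeq\Sigma_W/2$. Hence there is a subspace of dimension at least $V-1-j_0\ge V/2$ on which $\Var_Qf\gtrsim\|f\|_\cH^2/V$ and $\ip f{\hS f}\le\lambda\|f\|_\cH^2$. By \eqref{eq:ray},
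\[
\sigma\gtrsim\sqrt\nu/\lambda,\qquad\text{and so}\qquad\Gamma/(N\sigma)\lesssim1/(N\sqrt\nu)\to0 .
\]

We need a second bound on $\zeta$. By Cauchy--Schwarz and dominance, $\ip fv^2\le(\int\psi^2/q)\Var_Qf\lesssim\Delta\Var_Rf$. If $l=\infty$, this gives $\zeta\lesssim\Delta$. In general it gives $v=\int w(x)k_x\,dR$ for some $w$ with $\E_Rw=0$ and $\E_Rw^2\lesssim\Delta$. Let $\hat v=l^{-1}\sum_iw(Z_i)(k_{Z_i}-\bar k)$. Then
\[
\ip{(\hS+\lambda I)^{-1}\hat v}{\hat v}\le\frac1l\sum_iw(Z_i)^2,\qquad\E\|\hat v-v\|_\cH^2\le\frac{4\kappa}l\,\E_Rw^2 ,
\]
the first by Cauchy--Schwarz. Thus $\E\zeta\lesssim\Delta(\lambda+1/l)/\lambda$. Combining this with \eqref{eq:zup} and $\mu_*\le1$,
\[
\frac{N\zeta}\sigma=O_P\Big(N\Delta\frac{\min\{\mu_*,\nu\}}{\sqrt\nu}\Big)=O_P\big(N\Delta\min\{\sqrt{\mu_*},\ \mu_*\sqrt l\}\big).
\]
So the test is blind whenever the left side of \eqref{eq:whole} tends to zero. This proves Theorem~\ref{thm:anyR} and, for $l\asymp N$, the lower bounds in Theorems~\ref{thm:fixed}(iii) and~\ref{thm:gauss}(i).

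\medskip\noindent\textbf{Step 3: the restricted classes.}
Let $\Omega_0$ be a fixed cube with $M|\Omega_0|>1$, which we may center at the origin, and let $\chi\in C_c^\infty$ be supported inside it. Let $\Omega_1$ be a disjoint cube of volume $V$. Let $Q$ put mass $J/l$ uniformly on $\Omega_1$ and the rest uniformly on $\Omega_0$. There are three cases.
\begin{enumerate}[label=(\arabic*)]
\item For $\cF^A_{s,\Delta}$, take $V=J=l^{1/\beta}$. Then $\Sigma_R\preccurlyeq M\int_{\Omega_0}k_x\otimes k_x\,dx+l^{-1}\int_{\Omega_1}k_x\otimes k_x\,dx$. Lemma~\ref{lem:poly}(c) and Weyl's inequality give $\lambda_i(\Sigma_R)\lesssim i^{-\beta}$, so the pair is in the class if $A$ is large.
\item For $\cF^\Omega_{s,\Delta}$ with $\beta<3/2$, take fixed cubes $\Omega_0,\Omega_1\subset\Omega$, and let $J/l$ be a small constant.
\item For $\cF^\Omega_{s,\Delta}$ with $\beta\ge3/2$, take the same cubes, and let $J\to\infty$ slowly.
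\end{enumerate}
With probability tending to one, $\Omega_1$ contains at most $2J$ covariance samples. Cut it into between $4J$ and $CJ$ congruent subcubes, of side $r\asymp(V/J)^{1/d}\lesssim1$. At least $2J$ of them are empty. Place in each empty subcube a scaled copy of a fixed smooth bump with integral zero.

Any $f$ in the span of these bumps satisfies $\hS f=0$ and $\Var_Qf=J\|f\|_2^2/(lV)$. The supports are disjoint, so $\|f\|_{H^j}\lesssim r^{-j}\|f\|_2$ for $j=\lceil\tau\rceil$. By interpolation, $\|f\|_\cH\lesssim r^{-\tau}\|f\|_2$. Now \eqref{eq:ray} gives
\begin{equation}\label{eq:slow}
\sigma\gtrsim\frac{J^{1/2}(V/J)^{\beta-1}}{l\lambda}.
\end{equation}
In view of \eqref{eq:zup}, $\lambda$ cancels in $N\zeta/\sigma$. In the three cases this ratio is at most a constant times $\Delta^{1+\tau/s}$ multiplied by
\[
N^{2-1/(2\beta)},\qquad N^{\beta+1/2},\qquad N^2J^{\beta-3/2},
\]
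respectively. It tends to zero if $\Delta$ is of smaller order than the rate given by the second entry of the relevant minimum in Theorem~\ref{thm:fixed}, provided that in case (3) $J$ grows slowly enough. In cases (1) and (2), $\Gamma\lesssim1/\lambda$ and \eqref{eq:slow} give $\Gamma/(N\sigma)\to0$, and we are done.

\medskip\noindent\textbf{Step 4: the bound on $\Gamma$ in case (3).}
Cut $\Omega_0$ and $\Omega_1$ into cubes of volume $\asymp(\log J)^2/J$. Each of their subcubes of generation $m_0$ has $R$-mass $\gtrsim(\log J)^2/l$. There are $O(J)$ such subcubes, so all of them contain a covariance sample with probability tending to one. Apply Lemma~\ref{lem:poly}(b) with $c=-\ip f{\bar k}$. For $x\in\Omega_0\cup\Omega_1$,
\[
\ip f{k_x-\bar k}^2\lesssim l\ip f{\hS f}+\big((\log J)^2/J\big)^{\beta-1}\|f\|_\cH^2 .
\]
Together with $\Gamma\lesssim1/\lambda$, this yields
\[
\Gamma\lesssim\min\{l,1/\lambda\}+\big((\log J)^2/J\big)^{\beta-1}/\lambda .
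\]
The second term is $o(N\sigma)$, since $N\sigma\gtrsim J^{3/2-\beta}/\lambda$ by \eqref{eq:slow}.

For the first term, fix $j$ and a $j$-dimensional space of smooth functions supported inside $\Omega_0$ with integral zero. On this space, $\Var_Qf\ge\varepsilon_j\|f\|_\cH^2$ for some $\varepsilon_j>0$, and $\Var_Rf\le2\Var_Qf$. By Chebyshev's inequality in fixed dimension, $\ip f{\hS f}\le3\Var_Qf$ on the whole space with probability tending to one. Then $\sigma\ge C_\ell^2\sqrt j/(3+\lambda/\varepsilon_j)$, and
\[
\frac{\min\{l,1/\lambda\}}{N\sigma}\le\frac{3l+1/\varepsilon_j}{C_\ell^2N\sqrt j}=O(j^{-1/2})+o(1).
\]
As $j$ is arbitrary, $\Gamma/(N\sigma)\to0$ in probability. \qed

\subsection{Proof of Theorem~\ref{thm:gauss}(ii)}

After rescaling, $h_0=1$. Then $\cH$ consists of the functions $f=e^{-\|x\|^2/2}\sum_\gamma c_\gamma x^\gamma$ with $\|f\|_\cH^2=\sum_\gamma\gamma!\,c_\gamma^2<\infty$ \citep{SHS}. The measure $R$ is dominating, because its density is bounded below on $\Omega$. Throughout, $j$ is large.

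\emph{Signal.} Let $\psi=p-q$. Let $\pi$ be the $L^2(\Omega)$-projection of $e^{\|x\|^2/2}\psi$ on the polynomials of degree at most $j$, and put $f=e^{-\|x\|^2/2}\pi$. On a cube, this projection approximates any $y\in H^s$ with $L^2$ error at most $Cj^{-s}\|y\|_{H^s}$ \citep{CQ}. The function $e^{\|x\|^2/2}\psi$ has bounded $H^s(\Omega)$ norm, so $\|f-\psi\|_{L^2(\Omega)}\lesssim j^{-s}$. If $\Delta\ge Cj^{-2s}$, this error is at most $\|\psi\|_2/2$. Then $\ip fv\ge\|\psi\|_2^2/2$ and $\Var_Rf\lesssim\|\psi\|_2^2$. The coefficients of Legendre polynomials grow at most exponentially in the degree, so
\[
\lambda\|f\|_\cH^2\le j^{-2j}j!\,C^j\|\pi\|_{L^2(\Omega)}^2\lesssim\|\psi\|_2^2 .
\]
By \eqref{eq:witness}, $\eta\gtrsim\Delta$.

\emph{Variance.} For $f\in\cH$, let $f_1$ be the part of its series with $|\gamma|\ge3j$. For $x\in\Omega$,
\[
f_1(x)^2\le\|f\|_\cH^2\,e^{-\|x\|^2}\sum_{i\ge3j}\frac{\|x\|^{2i}}{i!}\le\frac{\|x\|^{6j}}{(3j)!}\|f\|_\cH^2\le\lambda\|f\|_\cH^2 .
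\]
Hence $\cN(\lambda)\le(3j)^d+1$. Truncating the series of $e^{\|x\|^2/2}$ in the same way shows that, uniformly on $\Omega$, $f-\E_Rf$ is within $2\sqrt\lambda\|f\|_\cH$ of $e^{-\|x\|^2/2}\pi'$ for a polynomial $\pi'$ of degree less than $6j$. Expansion in Legendre polynomials gives $\sup_\Omega|\pi'|\lesssim j^d\|\pi'\|_{L^2(\Omega)}$. Therefore
\[
\sup_\Omega|f-\E_Rf|^2\lesssim j^{2d}(\Var_Rf+\lambda\|f\|_\cH^2).
\]
So $\xi=(\Sigma_R+\lambda I)^{-1/2}(k_{Z_1}-\mu_R)$ satisfies $\|\xi\|^2\lesssim j^{2d}$ and $\E\|\xi\|^2\le\cN(\lambda)\lesssim j^d$. The sample covariance of $l$ copies of $\xi$ has mean squared Hilbert--Schmidt error $O(\E\|\xi\|^4/l)=O(j^{3d}/l)$, which tends to zero. Thus $\hS+\lambda I\succcurlyeq\frac12(\Sigma_R+\lambda I)$ with probability tending to one. On that event $\sigma^2\lesssim\cN(\lambda)\lesssim j^d$.

By \eqref{eq:crit}, it suffices that $\Delta\ge C\max\{j^{-2s},j^{d/2}/N\}$, which is of order $N^{-4s/(4s+d)}$. \qed

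\subsection{Proof of Theorem~\ref{thm:general}(ii)}

Under Assumption~\ref{ass:TI} the lattice $\mathbb Z^d$ has the required property, with $c_0=m_K(\pi\sqrt d)$. To see this, restrict the Fourier integral for the Gram form to $[-\pi,\pi]^d$.

Put $\varepsilon=C_0N\Delta^{1/(2\theta)}$ and $J=\lceil4N\Delta/\varepsilon\rceil$. Since $\theta\le1/4$, we have $\varepsilon\to0$ and $J\to\infty$. Take $N+J$ disjoint pairs of the given points. Independently, declare each pair \emph{heavy} with probability $N/(N+J)$, and \emph{light} otherwise. Define finite measures $\tilde P,\tilde Q$ as follows.
\begin{itemize}
\item On a heavy pair, both measures give mass $1$ to each point.
\item Under the null prior, on a light pair both give mass $\varepsilon$ to each point.
\item Under the alternative prior, on a light pair $\tilde P$ gives mass $2\varepsilon$ to one point chosen at random, and $\tilde Q$ gives mass $2\varepsilon$ to the other.
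\end{itemize}
The two total masses are equal, and are $2N(1+o_P(1))$. Let $P,Q$ be the normalized measures.

Under the alternative prior, $u=\pm1$ on light points and $u=0$ on heavy points. So $\|u\|_{L^2(R)}^2=(4+o_P(1))\Delta$. The Gram condition provides $f\in\cH$ that interpolates $u$, with $\|f\|_\cH^2\le(2+o_P(1))J/c_0$. Since $\mathcal If=u$, we have $\|\cT^{-1/2}u\|\le\|f\|_\cH$. By H\"older's inequality, with probability tending to one,
\[
\|\cT^{-\theta}u\|^2\le\|u\|^{2-4\theta}\|\cT^{-1/2}u\|^{4\theta}\lesssim\Delta^{1-2\theta}J^{2\theta}\lesssim C_0^{-2\theta}.
\]
For large $C_0$, therefore, $(P,Q)\in\mathcal P_{\theta,\Delta}$ with probability tending to one.

Now observe independent Poisson processes with intensities $\tilde P$ and $\tilde Q$. With probability tending to one each has at least $N$ points, so any two-sample test can be run on random subsamples of sizes $n$ and $m$. It suffices to show that the two priors give laws for these processes that are asymptotically equal in total variation.

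The count vectors $x\in\mathbb N^4$ of the pairs are i.i.d., with law $\nu_i=(NH+J\Lambda_i)/(N+J)$, where $i=0$ is the null and $i=1$ the alternative. Here $H(x)=e^{-4}/x!$ is the law on a heavy pair and $\Lambda_i$ the law on a light pair. Both $\Lambda_0$ and $\Lambda_1$ equal $e^{-4\varepsilon}\varepsilon^{|x|}$ when $|x|\le1$, and both are at most $(2\varepsilon)^{|x|}/x!$ everywhere. Hence
\[
(N+J)\,\chi^2(\nu_1\|\nu_0)\le\frac{J^2}N\,e^4\sum_{|x|\ge2}\frac{(4\varepsilon^2)^{|x|}}{x!}\lesssim\frac{J^2\varepsilon^4}N\asymp N^3\Delta^{2+1/\theta}\to0 .
\]
The $\chi^2$-divergence of the product laws is $(1+\chi^2(\nu_1\|\nu_0))^{N+J}-1$, which therefore tends to zero. \qed

\subsection{Proof of Proposition~\ref{prop:leb}}

Since $\ip f{\Sigma f}=\|f\|_2^2$, the operator $\Sigma$ is the Fourier multiplier $\hat K$. So $\ip{\phi(x)}{\phi(y)}=G(x-y)$ with $\hat G=\hat K/(\hat K+\lambda)$. Put $\rho=N^{2/(4s+d)}$. On $\|\omega\|\le\rho$ we have $\hat G\ge1/2$, so $\zeta=(2\pi)^{-d}\int\hat G|\hat p-\hat q|^2\ge\Delta/4$ if $\Delta\ge2L^2\rho^{-2s}$. For both types of kernel,
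\[
\sigma^2\lesssim M\|G\|_2^2\lesssim\rho^d+\lambda^{-2}\int_{\|\omega\|>\rho}\hat K^2\lesssim\rho^d .
\]
Now apply Proposition~\ref{prop:power}. \qed

\subsection{Proof of Theorem~\ref{thm:adapt}}

The level follows from a union bound, and the case $\theta\le1/4$ from Theorem~\ref{thm:general}(i). In the other cases it suffices to find one powerful member of $\mathcal G$. As $|\mathcal G|\asymp\log^2N$, at the corrected level we have $L_\alpha\asymp\log\log N$. We use the second entry of the minimum in Proposition~\ref{prop:power}, together with Theorem~\ref{thm:moments}(i).

On $\cF_{s,\Delta}$, choose $h\asymp N_*^{-2/(4s+d)}$ and $\lambda\asymp h^d$ in the grid. Both $h^{d/2}$ and $h^{-d/2}/N$ decay polynomially in $N$. So \eqref{eq:band} gives $L_\alpha(\varrho+\Gamma/N)=o(h^{-d/2})$. As in the proof of Theorem~\ref{thm:shrink}, it then suffices that $\Delta\ge C\max\{h^{2s},h^{-d/2}/N_*\}$. This is the stated rate.

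On $\mathcal P_{\theta,\Delta}$ with $\theta>1/4$, choose $h=1$ and $\lambda\asymp N_*^{-2/(4\theta+1)}$. Both $\lambda$ and $1/(N\lambda)$ decay polynomially. Theorem~\ref{thm:moments}(ii) gives $\sigma=O_P(\lambda^{-1/2})$. By \eqref{eq:ray},
\[
\varrho\lesssim1+\|\hS-\Sigma_R\|_\op/\lambda=O_P\big(1+1/(\lambda\sqrt N)\big).
\]
With $\Gamma\lesssim1/\lambda$, this shows that $L_\alpha(\varrho+\Gamma/N)=o_P(\lambda^{-1/2})$. By Lemma~\ref{lem:signal}(ii), it suffices that $\Delta\ge C\max\{\lambda^{2\theta},\lambda^{-1/2}/N_*\}$, which is again the stated rate. \qed

\end{document}
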